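\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{IntroExample}{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\PP}{\boldsymbol{P}}
\newcommand{\EM}{\mathbf{E}}
\newcommand{\eeta}{\boldsymbol{\eta}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bx}{\boldsymbol{x}}
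\newcommand{\vone}{\mathbf{1}}
\newcommand{\vleq}{\preccurlyeq}
\newcommand{\tr}[2]{\langle #1\rangle_{#2}}
\newcommand{\fpt}[1]{\operatorname{fpt}_{\m}(#1)}
\newcommand{\lct}[1]{\operatorname{lct}_{\mathbf{0}}(#1)}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{$F$-pure thresholds via powers of a linear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the splitting polytope of a polynomial has a unique maximal point, a theorem of Hern\'andez uses the base $p$ digits of that point to compare the $F$-pure threshold of the polynomial with that of its term ideal. We give a short, self-contained proof. The two lower bounds in the theorem become one inequality, proved by an induction in which one either takes a $p$-th root or differentiates. The converse part comes from a degree count, and holds with no hypothesis on the Newton polyhedron.
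\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field of characteristic $p>0$, and let $f\in K[x_1,\dots,x_m]$ be a non-zero element of $\m=(x_1,\dots,x_m)$. The \emph{$F$-pure threshold} $\fpt{f}$ records, asymptotically in $e$, which powers of $f$ lie outside $\m^{[p^e]}=(x_1^{p^e},\dots,x_m^{p^e})$ \cite{TW04,MTW05}. It is at most the threshold $\fpt{\sM}$ of the ideal generated by the set $\sM$ of monomials of $f$. The latter is the largest coordinate sum on the \emph{splitting polytope} $\PP$ of $\sM$.

Suppose that this largest sum is attained at only one point $\eeta\in\PP$. Write $\tr{\eeta}{e}$ for the truncation of $\eeta$ after $e$ digits in base $p$, and $|\cdot|$ for coordinate sum. Let $L$ be the number of places in which the entries of $\eeta$ add before the first carry. The Main Theorem of Hern\'andez \cite[Theorem 4.2]{Her11} makes three assertions.
\begin{enumerate}
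\item If $L=\infty$, then $\fpt{f}=\fpt{\sM}$.
\item If $L<\infty$, then $\fpt{f}\geq|\tr{\eeta}{L}|+p^{-L}$.
\item The converse of (1) holds if $p$ divides no denominator of $\eeta$ and the Newton polyhedron of $\sM$ is in ``diagonal position.''
\end{enumerate}
We prove all three in Theorem \ref{Main: T}. In (3), we drop the condition on the Newton polyhedron and weaken the condition on $p$.

\begin{IntroExample}
For $f=x^2+y^3$ and $p=5$, the entries of $\eeta=(\frac12,\frac13)$ have expansions $.222\cdots$ and $.1313\cdots$. Hence $L=1$, and $\frac45\leq\fpt{f}<\frac56$.
\end{IntroExample}

The theorem was proved with the following application in mind: a complex polynomial whose splitting polytope has a unique maximal point has a dense set of reductions whose $F$-pure threshold equals its log canonical threshold \cite[Theorem 5.15]{Her11}. We recover this in Theorem \ref{Dense: T}.

In \cite{Her11}, assertions (1) and (2) are proved separately, by constructing exponent vectors digit by digit and testing their multinomial coefficients with the theorem of Lucas and Dickson. Assertion (3) depends on an analysis of a face of the Newton polyhedron and of the powers of the associated face polynomial, and on \cite[Proposition 1.9]{MTW05}. Lucas's theorem also underlies the extension of (1) and (2) to ideals in \cite{BL23}, and the related bound in \cite[Lemma 2.10]{Svo26}.

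Our proof uses none of these tools. We observe that the lower bounds in (1) and (2) are both the inequality
\[
\fpt{f}\ \geq\ \inf_{e\geq0}\,\bigl(|\tr{\eeta}{e}|+p^{-e}\bigr).
\]
To prove it, we regard $f$ as a specialization of $\ell=t_1+\cdots+t_n$, and consider the least power $\ell^N$ in a suitable monomial ideal. If $p$ divides $N$, we take a $p$-th root and use induction. If not, one differentiation determines $N$. For (3), a degree count places a power of $\ell$ in the same kind of ideal, and we pass to a limit in $\PP$.

Several ingredients come from earlier work. Proposition \ref{Monomial: P} and the exchange argument in Lemma \ref{Transfer: L} are due to Hern\'andez \cite[Proposition 3.7 and Lemma 3.30]{Her11}, and are reproved here. Shibuta and Takagi had already used unique solutions of linear programs to rule out cancellation \cite[Proposition 2.1]{ST09}. Differentiating a minimal power is a device of Fedder \cite[Lemma 2.3]{Fed83}, used in \cite{Her11} for a different purpose. Our degree count is similar to the one for diagonal hypersurfaces in \cite[Theorem 3.1]{Her15}. Finally, the least $N$ with $(t_1+t_2)^N\in(t_1^r,t_2^s)$ is the generalized Hopf--Stiefel function of \cite{EK98}, which is known to be a minimum over powers of $p$ \cite{Pla03,EK05}. Lemma \ref{Descent: L} is an $n$-variable form of one half of that formula, and we do not claim its statement as new.

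\section{Base $p$ expansions}

For vectors, $|\bs|$ is the sum of the entries of $\bs$. The symbols $\vleq$ and $\prec$ mean $\leq$ and $<$ in every entry, and $\vone=(1,\dots,1)$.

\begin{Definition}
Write $\beta\in(0,1]$ as $\sum_{d\geq1}\beta^{(d)}p^{-d}$, with \emph{digits} $\beta^{(d)}\in\{0,\dots,p-1\}$ of which infinitely many are non-zero. All digits of $0$ are taken to be $0$. For $e\geq0$, the \emph{truncation} $\tr{\beta}{e}$ is the sum of the first $e$ terms. Vectors are truncated entry by entry.
\end{Definition}

Thus $p^e\tr{\beta}{e}\in\N$, the truncations are non-decreasing in $e$, and
\begin{equation}\label{trunc: e}
\tr{\beta}{e}\leq\beta\leq\tr{\beta}{e}+p^{-e},\quad\text{the first inequality being strict if }\beta>0.
\end{equation}

\begin{Notation}\label{eta: N}
Fix a non-zero vector $\eeta\in[0,1]^n$. Put $\sigma_d=\eta_1^{(d)}+\cdots+\eta_n^{(d)}$ and
\[
L=\sup\{e\geq0:\sigma_d\leq p-1\text{ for }1\leq d\leq e\},\qquad
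\lambda_e=|\tr{\eeta}{e}|+p^{-e},\qquad
\lambda=\inf_{e\geq0}\lambda_e.
\]
\end{Notation}

\begin{Lemma}\label{Inf: L}
If $L=\infty$, then $\lambda=|\eeta|$. If $L<\infty$, then $\lambda=\lambda_L<|\eeta|$.
\end{Lemma}

\begin{proof}
Since $\lambda_e-\lambda_{e-1}=(\sigma_e-(p-1))/p^e$, the sequence $\lambda_e$ is non-increasing for $e\leq L$. Its limit is $|\eeta|$, which settles the case $L=\infty$. If $L<\infty$, then $\sigma_{L+1}\geq p$, and so $|\tr{\eeta}{L+1}|\geq\lambda_L$. Both $|\eeta|$ and every $\lambda_e$ with $e>L$ exceed $|\tr{\eeta}{L+1}|$.
\end{proof}

\section{Powers of a linear form}

A \emph{monomial of} a polynomial is one that occurs with non-zero coefficient. A polynomial lies in a monomial ideal exactly when all of its monomials do.

\begin{Notation}
Let $\ell=t_1+\cdots+t_n\in\mathbb{F}_p[t_1,\dots,t_n]$. Put $\bc_e=p^e\tr{\eeta}{e}\in\N^n$ and
\[
J_e=\bigl(t_1^{c_{e,1}+1},\dots,t_n^{c_{e,n}+1}\bigr).
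\]
Thus $\bt^{\bk}\notin J_e$ if and only if $\bk\vleq\bc_e$. Note also that $p\,\bc_{e-1}\vleq\bc_e$ and $|\bc_e|+1=p^e\lambda_e$.
\end{Notation}

\begin{Lemma}\label{Descent: L}
If $\ell^N\in J_e$, then $N\geq p^e\lambda$.
\end{Lemma}

\begin{proof}
We may take $N$ minimal. As $J_e$ is proper, $N\geq1=\lambda_0$, which proves the case $e=0$. Let $e\geq1$, and use induction on $e$.

Suppose that $p\mid N$. If $\bt^{\bk}$ is a monomial of $\ell^{N/p}$, then $\bt^{p\bk}$ is a monomial of $\ell^N$, and so lies in $J_e$. As $p\,\bc_{e-1}\vleq\bc_e$, this gives $\bt^{\bk}\in J_{e-1}$. Hence $\ell^{N/p}\in J_{e-1}$, and $N/p\geq p^{e-1}\lambda$ by induction.

Suppose that $p\nmid N$. The operator $t_i\,\partial/\partial t_i$ multiplies each monomial by a scalar, so it preserves $J_e$. Applying it to $\ell^N$ gives $t_i\ell^{N-1}\in J_e$ for every $i$. By minimality, $\ell^{N-1}$ has a monomial $\bt^{\bk}\notin J_e$. Since $t_i\bt^{\bk}\in J_e$ for every $i$, we must have $\bk=\bc_e$. Hence $N=|\bc_e|+1=p^e\lambda_e\geq p^e\lambda$.
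\end{proof}

\section{$F$-pure thresholds and splitting polytopes}

\begin{Definition}
For a non-zero ideal $\fa\subseteq\m$, put
\[
\nu_{\fa}(p^e)=\max\{N:\fa^N\not\subseteq\m^{[p^e]}\},\qquad
\fpt{\fa}=\lim_{e\to\infty}\frac{\nu_{\fa}(p^e)}{p^e}.
\]
The ratios are at most $m$, and are non-decreasing because $g\notin\m^{[p^e]}$ implies $g^p\notin\m^{[p^{e+1}]}$. So the limit exists. We use the same notation for generators of $\fa$. For a single polynomial $f$, we have $\fpt{f}\leq1$, since $f^{p^e}\in\m^{[p^e]}$.
\end{Definition}

\begin{Definition}
Let $\sM=\{\bx^{\ba_1},\dots,\bx^{\ba_n}\}$ be a set of $n\geq1$ non-constant monomials, and let $\EM$ be the matrix with columns $\ba_1,\dots,\ba_n$. The \emph{splitting polytope} of $\sM$ is the compact set
\[
\PP=\{\bs\in\mathbb{R}_{\geq0}^n:\EM\bs\vleq\vone\}\subseteq[0,1]^n.
\]
A point of $\PP$ is \emph{maximal} if its coordinate sum equals $\alpha=\max\{|\bs|:\bs\in\PP\}>0$.
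\end{Definition}

From now on, the vector $\eeta$ of Notation \ref{eta: N} is a maximal point of $\PP$. By \eqref{trunc: e}, for each $e$ there is $0<\theta<1$ with $\tr{\eeta}{e}\vleq\theta\eeta$, so that $\EM\bc_e\prec p^e\vone$. Therefore, for $\bk\in\N^n$,
\begin{equation}\label{box: e}
\bk\vleq\bc_e\quad\Longrightarrow\quad\bx^{\EM\bk}\notin\m^{[p^e]}\quad\Longrightarrow\quad\bk/p^e\in\PP.
\end{equation}

\begin{Proposition}\label{Monomial: P}
$\fpt{\sM}=\alpha$.
\end{Proposition}

\begin{proof}
The monomials $\bx^{\EM\bk}$ with $|\bk|=N$ generate $(\sM)^N$. So \eqref{box: e} gives $|\bc_e|\leq\nu_{\sM}(p^e)\leq p^e\alpha$. Divide by $p^e$ and let $e\to\infty$.
\end{proof}

Let $f=\sum_{i=1}^nu_i\bx^{\ba_i}$ with all $u_i\in K^*$. Then $f^N$ is obtained from $\ell^N$ by the substitution $t_i\mapsto u_i\bx^{\ba_i}$, which sends $\bt^{\bk}$ to a non-zero multiple of $\bx^{\EM\bk}$.

\begin{Lemma}\label{Transfer: L}
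Suppose that $\eeta$ is the only maximal point. If $f^N\in\m^{[p^e]}$, then $\ell^N\in J_e$.
\end{Lemma}

\begin{proof}
Suppose that $\ell^N$ has a monomial $\bt^{\bk}$ with $\bk\vleq\bc_e$, and let $\bt^{\bk'}$ be any monomial of $\ell^N$ with $\EM\bk'=\EM\bk$. The vector $\eeta+(\bk'-\bk)/p^e$ is non-negative, and has the same coordinate sum and the same image under $\EM$ as $\eeta$. It is therefore maximal, so $\bk'=\bk$. Thus nothing cancels the image of $\bt^{\bk}$, and $\bx^{\EM\bk}$ is a monomial of $f^N$. By \eqref{box: e}, $f^N\notin\m^{[p^e]}$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{Theorem}\label{Main: T}
Let $f$ be a $K^*$-linear combination of the monomials in $\sM$. Suppose that $\PP$ has a unique maximal point $\eeta$, and let $L$ and $\lambda$ be as in Notation \ref{eta: N}. Then $\fpt{f}\geq\lambda$, and the following hold.
\begin{enumerate}
\item If $L=\infty$, then $\fpt{f}=\fpt{\sM}$.
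\item If $L<\infty$, then $\fpt{f}\geq\tr{\eta_1}{L}+\cdots+\tr{\eta_n}{L}+p^{-L}$.
\item If $L<\infty$ and $\fpt{f}=\fpt{\sM}$, then some entry of $\eeta$ equals $j/p^L$ for an integer $0<j<p^L$. In particular, the converse of (1) holds whenever $p$ divides no denominator of $\eeta$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Lemmas \ref{Transfer: L} and \ref{Descent: L}, applied to $N=\nu_f(p^e)+1$, give $\nu_f(p^e)+1\geq p^e\lambda$. As $f\in(\sM)$, we obtain
\[
\lambda\leq\fpt{f}\leq\fpt{\sM}=|\eeta|.
\]
Now (1) and (2) follow from Lemma \ref{Inf: L}.

Assume the hypotheses of (3). For each $e$, choose a monomial $\bt^{\bk_e}$ of $\ell^{\nu_f(p^e)}$ with $\bx^{\EM\bk_e}\notin\m^{[p^e]}$. The points $\bk_e/p^e$ lie in the compact set $\PP$, and their coordinate sums tend to $\fpt{f}=\alpha$. Every limit point is thus maximal, and so $\bk_e/p^e\to\eeta$.

The form $\ell^{p^L\lambda_L}$ has degree $|\bc_L|+1$, so it lies in $J_L$. For $e\gg0$ we have $\nu_f(p^e)\geq p^e\lambda_L$, because $\alpha>\lambda_L$. Hence $\ell^{\nu_f(p^e)}$ is a multiple of $(\ell^{p^L\lambda_L})^{p^{e-L}}$, and lies in the ideal generated by the monomials $t_i^{p^{e-L}(c_{L,i}+1)}$. It follows that, for some $i$ and infinitely many $e$,
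\[
k_{e,i}/p^e\ \geq\ \tr{\eta_i}{L}+p^{-L}.
\]
Letting $e\to\infty$ and comparing with \eqref{trunc: e}, we get $\eta_i=\tr{\eta_i}{L}+p^{-L}$. So $p^L\eta_i$ is a positive integer. Finally, $\eta_i<1$, since $|\eeta|=\fpt{f}\leq1$ and a carry requires two non-zero entries.
\end{proof}

\begin{Example}
The exception in (3) does occur. Let $p=3$ and $f=x^3y+y^2$, so that $\eeta=(\frac13,\frac13)$ and $L=1$. For $q=3^{e-1}$,
\[
f^{2q-1}=(x^{3q}y^q+y^{2q})f^{q-1}\equiv x^{3q-3}y^{3q-1}\not\equiv0\pmod{\m^{[3q]}}.
\]
Hence $\fpt{f}=\frac23=\fpt{\sM}$.
\end{Example}

\section{Log canonical thresholds and dense $F$-purity}

Let $f$ now be a $\mathbb{C}^*$-linear combination of the monomials in $\sM$, with log canonical threshold $\lct{f}$ at the origin. Let $A\subseteq\mathbb{C}$ be a finitely generated $\Z$-algebra containing the coefficients of $f$. For a maximal ideal $\mu\subseteq A$, write $f_\mu$ for the reduction of $f$ over the finite field $A/\mu$.

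We quote two standard results, which are needed only in this section. By Howald's formula \cite{How01}, the ideal $(\sM)$ has log canonical threshold $\alpha$ at the origin. By the work of Hara and Yoshida \cite{HY03} (see also \cite[Theorem 3.4]{MTW05}), there is a dense open set $U\subseteq\Spec A$ with $\fpt{f_\mu}\leq\lct{f}$ for all maximal ideals $\mu\in U$. For these $\mu$, we therefore have
\begin{equation}\label{lct: e}
\fpt{f_\mu}\leq\lct{f}\leq\min\{1,\alpha\}.
\end{equation}
We shrink $U$ so that no coefficient of $f$ vanishes on it.

\begin{Theorem}\label{Dense: T}
If $\PP$ has a unique maximal point, then the maximal ideals $\mu$ with $\fpt{f_\mu}=\lct{f}$ are dense in $\Spec A$.
\end{Theorem}

\begin{proof}
The maximal point $\eeta$ is a vertex of the rational polytope $\PP$, so $D\eeta\in\N^n$ for some integer $D\geq1$. Let $\mu\in U$ be a maximal ideal with residue characteristic $p\equiv1\bmod D$. Every digit of $\eta_i$ then equals $(p-1)\eta_i$, so
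\[
\lambda_e=(1-p^{-e})\,\alpha+p^{-e}\geq\min\{1,\alpha\}\quad\text{for all }e.
\]
By Theorem \ref{Main: T}, equality holds throughout \eqref{lct: e}.

It remains to find such a $\mu$ in each non-empty open set $\Spec A[1/a]\subseteq U$. By Chevalley's theorem, the image of this set in $\Spec\Z$ contains all but finitely many primes. By Dirichlet's theorem, it contains some $p\equiv1\bmod D$. A maximal ideal of $A[1/a]$ containing $p$ has finite residue field, so its contraction to $A$ is the required maximal ideal.
\end{proof}

\end{document}
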